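\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Const}{\mathrm{Const}\,}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\title{The coherent wave in a random cloud of spheres:\\ the effective wavenumber to second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the effective wavenumber of the mean acoustic field in a dilute gas of penetrable spheres, up to and including the square of the number density. No closure assumption is made, and neither the radius nor the contrast of the spheres has to be small. The remainder is estimated in the whole space, for a host whose absorption is negligible in comparison with the attenuation due to scattering. The second-order coefficient is the sum of the quasi-crystalline term and an integral over pairs of spheres. In the limit of small, well-separated spheres it agrees with the formula of Lloyd and Berry, and not with that of Waterman and Truell.
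\end{abstract}

\section{Introduction and highlights of results}

A wave with wavenumber $k$ which crosses a random cloud of scatterers is expected to behave, on average, like a wave in a homogeneous medium with a complex wavenumber $K$. For identical spheres with small number density $n$ and scattering amplitude $f(\theta)$, one writes
\begin{equation}\label{exp}
K^2=k^2+4\pi n f(0)+\delta_2\,n^2+\dots
\end{equation}
The linear term goes back to Foldy \cite{Foldy}. Competing expressions for $\delta_2$ have been in use since the 1960s, and they rest on unproved closures of an infinite hierarchy of averaged equations or on formal series. The purpose of this paper is to derive (\ref{exp}) from the wave equation and to identify $\delta_2$.

The difficulty is that $K$ only shows itself over distances of the order of the mean free path $1/n$. At such distances the fluctuations of the field are as large as its mean, and absolute estimates of the multiple scattering series diverge. In this regime the term $\delta_2n^2$ changes the mean field by a relative amount of order $n$ only.

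\subsection{Background and previous results}

\subsubsection*{Closure approximations}

Waterman and Truell \cite{WT} proposed
\[
\delta^{\rm WT}=\frac{4\pi^2}{k^2}\big\{f(0)^2-f(\pi)^2\big\},
\]
whereas Lloyd and Berry \cite{LB} arrived at
\[
\delta^{\rm LB}=\frac{4\pi^2}{k^2}\Big\{f(\pi)^2-f(0)^2-\int_0^\pi\frac{1}{\sin(\theta/2)}\,\frac{d}{d\theta}f(\theta)^2\,d\theta\Big\}.
\]
Linton and Martin \cite{LM} obtained $\delta^{\rm LB}$ from the quasi-crystalline approximation of Lax \cite{Lax}, by imposing an exclusion distance between the centres and then letting it tend to zero. The equations produced by this closure have since been analysed in detail \cite{GAP,GK}, but the closure itself is a hypothesis in those works. Martin and Maurel \cite{MM} confirmed its prediction for weakly scattering cylinders, to second order in the contrast, by iterating the Lippmann--Schwinger equation.

\subsubsection*{Recurrent scattering}

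The quasi-crystalline approximation omits waves which return to a scatterer they have already visited. Formal calculations indicate that these waves also contribute at order $n^2$; see \cite{vTL} for resonant point scatterers and \cite{YD} for bubbles. The presence of a two-body term in our formula is therefore anticipated in the physical literature. We are not aware of an earlier proof of (\ref{exp}), with any value of $\delta_2$, at the scale of the mean free path.

\subsubsection*{Rigorous results for random media}

Density expansions of static effective coefficients are justified in \cite{DG}. For waves, the linear Boltzmann equation has been derived at low density \cite{EE}, and diffusion at weak coupling \cite{ESY,BDH}. These results on waves concern leading-order limits.

We use the strategy of Black, Drogin and Hern\'andez \cite{BDH}, who treat a lattice with weak Gaussian disorder. They prove an $\ell^4$ bound for the resolvent near the kinetic scale, transfer it to smaller absorption, and insert it into a Poincar\'e inequality. In our setting this gives the dispersion relation with an error of order $n^2$, up to a small loss, which is the size of the term we seek. To go further we show that the distant spheres contribute little to the fourth moment of the field, and we treat the near ones exactly. The splitting is modelled on the cavity and reaction fields of dielectric theory \cite{Ons}. The use of Schatten norms together with restriction estimates is familiar from \cite{FS}.

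\subsection{Highlights of the results}

Fix a wavenumber $k>0$, a radius $a>0$ and an exclusion distance $b\ge 2a$. Let $A>0$ be the ratio of the mass density of the host to that of the spheres, and $\kappa>0$ the compressibility of the spheres relative to the host. We write $B_r(y)$ for an open ball in $\RR^3$, and $B_r=B_r(0)$.

A set $Y\subset\RR^3$ is \emph{admissible} if its points are at least $b$ apart. The indicator of $\bigcup_{y\in Y}B_a(y)$ is denoted by $\chi_Y$, and
\[
H_Y=-\nabla\cdot\big(1+(A-1)\chi_Y\big)\nabla+k^2(1-\kappa)\chi_Y .
\]
The centres form the equilibrium hard-sphere gas $\CX$ with exclusion distance $b$, small activity $\alpha$ and number density $n$. The field $u\in H^1(\RR^3)$ of a source $g$ solves
\begin{equation}\label{prob}
(H_{\CX}-z)u=g,\qquad z=k^2+i\eta,\qquad \eta=n^{1+\gamma}.
\end{equation}
Thus the absorption length of the host is of the order of $n^{-\gamma}$ mean free paths.

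The answer is expressed through two model problems, both posed without absorption:
\begin{enumerate}
\item The amplitude $f$ of one sphere, and the Legendre coefficients of its square,
\[
f(\theta)^2=\sum_{\ell\ge0}(2\ell+1)F_\ell\,P_\ell(\cos\theta).
\]
We assume $f\not\equiv0$, so that $\im f(0)>0$ by the optical theorem.
\item The forward amplitude of two spheres centred at $0$ and $y$, with its single and double scattering terms removed. It is denoted by $F^{\rm rec}(y)$; see (\ref{Frec}).
\end{enumerate}
With the spherical Bessel functions $j_\ell$ and $h_\ell=h^{(1)}_\ell$, put
\[
\lambda_\ell(x)=-ix\big\{xj_\ell'(x)\big(xh_\ell'(x)+h_\ell(x)\big)+\big(x^2-\ell(\ell+1)\big)j_\ell(x)h_\ell(x)\big\},
\]
\begin{equation}\label{coeffs}
\delta^{\rm QCA}=\frac{8\pi^2}{k^2}\sum_{\ell\ge0}(2\ell+1)F_\ell\,\lambda_\ell(kb),\qquad
\delta^{\rm rec}=2\pi\lim_{s\downarrow0}\int_{|y|\ge b}e^{-s|y|}F^{\rm rec}(y)\,dy .
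\end{equation}
The first of these is the coefficient which the quasi-crystalline approximation gives for the exclusion distance $b$, cf.\ \cite{LM}.

\begin{thm}\label{th1}
There is an absolute constant $\gamma_0>0$ with the following property. Let $0<\gamma\le\gamma_0$, and let $g\in L^2(\RR^3)$ have compact support. For all sufficiently small $n$, the solution of $(\ref{prob})$ satisfies
\begin{equation}\label{main}
\big\|\E u-Z(-\Delta-K^2)^{-1}g\big\|_{L^2(\RR^3)}\le\Const n^{1/2+\gamma},
\end{equation}
where $Z=1-n\tau'$, the constant $\tau'$ is given in $(\ref{tau})$, and
\[
K^2=k^2+i\eta+4\pi nf(0)+\delta_2n^2,\qquad \delta_2=\delta^{\rm QCA}+\delta^{\rm rec}.
\]
Suppose that $\hat g$ does not vanish identically on the sphere $|\xi|=k$. If $\tilde Z\in\mathbb C$ and $\tilde K^2\notin[0,\infty)$ are any other functions of $n$ for which the left-hand side of $(\ref{main})$ is $o(n^{1/2})$, then $\tilde K^2=K^2+o(n^2)$.
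\end{thm}

For such $g$ the norm of $\E u$ is of order $n^{-1/2}$, so the relative error in (\ref{main}) is $O(n^{1+\gamma})$. The absorption enters $K^2$ only through the explicit term $i\eta$. We make no assertion about the limit $\eta\to0$ at fixed $n$.

The second theorem compares the exact coefficient with the classical ones.

\begin{thm}\label{th2}
{\rm (i)} For fixed $k$, $A$ and $\kappa$,
\[
\lim_{b\to0}\lim_{a\to0}\frac{\delta_2-\delta^{\rm LB}}{a^6}=0,\qquad
\lim_{b\to0}\lim_{a\to0}\frac{\delta_2-\delta^{\rm WT}}{a^6}=\frac{32\pi^2k^2}{3}\Big(\frac{A-1}{A+2}\Big)^2 .
\]
{\rm (ii)} For fixed $k$, $a$ and $b$, we have $\delta_2-\delta^{\rm QCA}=O\big((|A-1|+|\kappa-1|)^3\big)$ as $A,\kappa\to1$.

\noindent{\rm (iii)} The quasi-crystalline approximation is not exact at order $n^2$. For $A=1$, $\kappa\ne1$ and fixed $k$, $b$,
\[
\delta_2-\delta^{\rm QCA}=\frac{8\pi^2i}{k}\,e^{2ikb}f(0)^3\,(1+o(1))\quad\text{as }a\to0 .
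\]
\end{thm}

Section \ref{model} collects the model problems. In section \ref{algo} we average the equation and describe the approximation to be justified. The multiple scattering system for the whole cloud is studied in section \ref{system}, and the fluctuations are estimated in section \ref{rem}. Section \ref{high} identifies the second-order term and finishes the proof of Theorem \ref{th1}. Theorem \ref{th2} is proved in section \ref{comp}. Two auxiliary calculations are placed in the Appendix.

\section{Model problems}\label{model}

Scalar products are linear in the second argument. Put $Ju=(u,\nabla u)$ and
\[
W_Y=\chi_Y\operatorname{diag}\big(k^2(1-\kappa),A-1,A-1,A-1\big),
\]
so that $H_Y=-\Delta+J^*W_YJ$. For $\im z>0$ let $G_Y=(H_Y-z)^{-1}$ and $\CG_Y=JG_YJ^*$. For $Y=\emptyset$ we write $G^\circ$ and $\CG^\circ$. Braces around one-point sets are omitted.

\medskip\noindent{\bf 1. Scattering operators.} For disjoint $X$, $Y$ with admissible union, the scattering operator of $Y$ in the background $X$ is
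\[
T_{Y|X}=W_Y-W_Y\CG_{X\cup Y}W_Y .
\]
It satisfies $\im T_{Y|X}\le0$. The resolvent identity gives
\begin{gather}
W_YJG_{X\cup Y}=T_{Y|X}JG_X,\qquad G_{X\cup Y}-G_X=-G_XJ^*T_{Y|X}JG_X,\label{R1}\\
T_{Y|X}-T_{Y|X'}=-T_{Y|X}(\CG_X-\CG_{X'})T_{Y|X'} .\label{R2}
\end{gather}
We set $T_Y=T_{Y|\emptyset}=(I+W_Y\CG^\circ)^{-1}W_Y$. For a single sphere we write $t_y=T_y$ and $t=t_0$.

\medskip\noindent{\bf 2. A finite cluster.} The components $q_y=\chi_yT_Yh$ solve the multiple scattering system
\begin{equation}\label{FL}
q_y+t_y\sum_{y'\in Y\setminus y}\CG^\circ q_{y'}=t_yh,\qquad y\in Y .
\end{equation}
We denote its left-hand side by $\mathcal A_Yq$.

\begin{lem}\label{finite}
For finite admissible $Y$, the operator $T_Y$ is holomorphic near $z=k^2$. For each $m$ there is $c_m>0$ such that $\|\mathcal A_Yq\|\ge c_m\|q\|$ for all admissible $Y$ with at most $m$ points and all $z\in k^2+i[0,1]$.
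\end{lem}

\emph{Proof.} On the union of the spheres, $I+W_Y\CG^\circ(z)$ is holomorphic near $k^2$. It is invertible for $\im z>0$, and its values at different $z$ differ by compact operators. If $q$ is in its kernel at $z=k^2$, then $w=G^\circ J^*q$ is an outgoing solution of $(H_Y-k^2)w=0$. Rellich's lemma and unique continuation give $w=0$, and so $q=-W_YJw=0$. This proves the first claim.

If the second fails, there are $Y_j$, $z_j$ and unit vectors $q_j$ with $\mathcal A_{Y_j}q_j\to0$. Along a subsequence $z_j$ converges, and each difference of centres converges or tends to infinity. The blocks which join receding groups of centres tend to zero. Passing to one group, translating and renormalising, we may assume that $Y_j$ converges.

Apply $I+W_y\CG^\circ$ to the row $y$. This gives $q_j+W_{Y_j}Jw_j\to0$, where $w_j=G^\circ J^*q_j$. Any weak limit of $w_j$ in $H^1_{\rm loc}$ is an outgoing or decaying solution of a homogeneous problem, and hence is zero. Thus $w_j\to0$ in $L^2_{\rm loc}$. Since $(H_{Y_j}-z_j)w_j\to0$ in $H^{-1}$, Caccioppoli's inequality gives $w_j\to0$ in $H^1_{\rm loc}$. Then $q_j\to0$, which is a contradiction. \hfill$\Box$

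\medskip\noindent{\bf 3. One sphere.} Let $e_\xi=Je^{i\xi\cdot x}$ and $p=|\xi|$. The \emph{symbol} of an operator $S$ which acts within a bounded set is $\sigma[S](\xi)=\langle e_\xi,Se_\xi\rangle$. If $S$ commutes with rotations, its symbol is an entire function of $p^2$. At $z=k^2$, for unit vectors $\omega$, $\omega'$ at an angle $\theta$, we have $f(\theta)=-(4\pi)^{-1}\langle e_{k\omega'},te_{k\omega}\rangle$. Still at $z=k^2$, put
\begin{equation}\label{tau}
\tau=\sigma[t](k)=-4\pi f(0),\qquad \tau'=\frac{d\sigma[t]}{d(p^2)}\Big|_{p=k}.
\end{equation}

\medskip\noindent{\bf 4. Two spheres.} Let $\Xi_y=\chi_0T_{\{0,y\}}$ for $|y|\ge b$, and $\Xi_y=0$ for $|y|<b$. By Lemma \ref{finite} and the identity
\[
T_Y(z)-T_Y(z')=-T_Y(z)\big(\CG^\circ(z)-\CG^\circ(z')\big)T_Y(z'),
\]
these operators are bounded and Lipschitz in $z\in k^2+i[0,1]$, uniformly in $y$. For $|y|\ge b$ the system (\ref{FL}) gives
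\begin{equation}\label{Xi}
\Xi_y=t-t\CG^\circ t_y+Q_y,\qquad Q_y=t\CG^\circ t_y\CG^\circ\Xi_y .
\end{equation}
For a fixed unit vector $\omega$ and $z=k^2$ we define
\begin{equation}\label{Frec}
F^{\rm rec}(y)=-\frac1{4\pi}\,\sigma\big[T_{\{0,y\}}-t-t_y+t\CG^\circ t_y+t_y\CG^\circ t\big](k\omega).
\end{equation}
By (\ref{Xi}), this equals $-(4\pi)^{-1}\sigma[Q_y+Q_{-y}](k\omega)$. For large $R$ introduce
\[
\Sigma_R=\int_{|y|<b}t\CG^\circ t_y\,dy+\int_{b\le|y|<R}Q_y\,dy+\int_{|y|\ge R}t\CG^\circ t_y\CG^\circ t\,dy .
\]

\begin{lem}\label{pair}
The limit in $(\ref{coeffs})$ exists. For $0<\eta\le1$ and $p\le2k$, we have $\|\Sigma_R\|=O(R^3)$ and
\[
\sigma[\Sigma_R](p)=\tau\tau'-\delta_2+O\big(R^{-1}+R^4(|p-k|+\eta)\big).
\]
\end{lem}

\emph{Proof.} Let $y=r\hat y$. The far-field expansion of the kernel of $\CG^\circ$ gives, uniformly for $0\le\eta\le1$,
\[
t\CG^\circ t_y\CG^\circ t=e^{2i\sqrt z\,r}r^{-2}\big\{\mathsf a_0(\hat y,z)+r^{-1}\mathsf a_1(\hat y,z)+O(r^{-2})\big\}.
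\]
The coefficients are bounded and Lipschitz in $z$. Hence the last integral in $\Sigma_R$ equals
\[
\frac{ie^{2i\sqrt zR}}{2\sqrt z}\int_{S^2}\mathsf a_0\,d\hat y+O(R^{-1}).
\]
The same holds for $\eta=0$ if the integral is taken as an Abel limit, as in (\ref{coeffs}). For $\eta=0$, a further use of (\ref{Xi}) gives
\[
\sigma\big[Q_y-t\CG^\circ t_y\CG^\circ t\big](k\omega)=e^{ikr(3+\omega\cdot\hat y)}r^{-3}\mathsf a_2(\hat y)+O(r^{-4}),
\]
with bounded $\mathsf a_2$. After an integration by parts in $r$, the Abel integral of this over $r\ge R$ is $O(R^{-1})$.

The integrals over $|y|<R$ are Lipschitz in $(p,z)$ with constant $O(R^4)$. So, within the stated error, $\sigma[\Sigma_R](p)$ equals $\int_{B_b}\sigma[t\CG^\circ t_y](k\omega)\,dy-\delta^{\rm rec}$, evaluated at $z=k^2$. It remains to use the identity
\begin{equation}\label{hole}
\int_{B_b}\sigma[t\CG^\circ t_y](k\omega)\,dy=\tau\tau'-\delta^{\rm QCA},
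\end{equation}
which is proved in Appendix A. \hfill$\Box$

\medskip\noindent{\bf 5. The hard-sphere gas.} For small $\alpha$ the Gibbs measure is unique and invariant under rigid motions \cite{Ruelle}. A point $w$ is called \emph{free} if $\CX\cap B_b(w)=\emptyset$. Put $D_wF=F(\CX\cup w)-F(\CX)$ for free $w$, and $D_wF=0$ otherwise. We use three known facts.

First, the Georgii--Nguyen--Zessin identity \cite{NZ} states that
\begin{equation}\label{GNZ}
\E\sum_{w\in\CX}F(w,\CX\setminus w)=\alpha\int\E\big[F(w,\CX);\,w\text{ free}\big]\,dw .
\end{equation}
Second, $\CX$ can be realised as a subset of a Poisson process of intensity $\alpha$ \cite{GeK}. Together these give
\begin{equation}\label{dens}
n=\alpha\,\mathbb P(0\text{ is free})=\alpha(1-\alpha|B_b|)+O(\alpha^3).
\end{equation}
Third, the associated birth and death dynamics has spectral gap at least $1-\alpha|B_b|$ \cite{Wu}. Thus, for $\alpha|B_b|\le1/2$ and bounded $F$ depending on the points in a bounded set,
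\begin{equation}\label{Poin}
\E\|F-\E F\|^2\le2\alpha\int\E\|D_wF\|^2\,dw .
\end{equation}
By summation over a basis, $F$ may take values in a separable Hilbert space.

\section{Asymptotic algorithm}\label{algo}

From now on $z$ is as in (\ref{prob}). Multiplicative constants may depend on $k,a,b,A,\kappa,\gamma,g$. The letter $C$ in an exponent denotes an absolute constant. We write
\[
U\lesssim V\quad\text{or}\quad U=\CO(V)\qquad\text{if}\qquad\|U\|\le\Const n^{-C\gamma}V,
\]
and keep the ordinary $O$ for estimates without this loss. We set
\[
R=n^{-\varepsilon},\qquad L=n^{-2},\qquad X=\CX\cap B_L,\qquad X^c=X\setminus B_R .
\]
The absolute constant $\varepsilon>0$ is so small that each of the finitely many powers $R^C$ below is at most $n^{-1/10}$. The constant $\gamma_0$ is chosen last, much smaller than $\varepsilon$.

\medskip\noindent{\bf\emph{Truncation of the cloud.}} For any admissible $Y$ we have $\|G_Y\|_{H^{-1}\to H^1}=O(1/\eta)$. Conjugation by $e^{c\eta\phi}$, with $|\nabla\phi|\le1$, changes $H_Y:H^1\to H^{-1}$ by $O(c\eta)$. For small $c$ the same bound therefore holds for the conjugated resolvent. It follows that $G_Y$ can be applied to plane waves. Since $\eta L=n^{\gamma-1}$, it also follows that replacing $\CX$ by $X$ changes a resolvent by $O(n^\infty)$ whenever the source or the observation region lies in $B_{L/2}$. We make this replacement without further comment.

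\medskip\noindent{\bf\emph{The averaged equation.}} The operator $\bar G=\E G_{\CX}$ is a radial Fourier multiplier $\mu(p)$. Put
\[
\Theta=\mathbf 1_{\{0\text{ free}\}}T_{0|\CX},\qquad M=\E[\Theta JG_{\CX}]:\ L^2(\RR^3)\to L^2(B_a)^4 .
\]
The function $v=G_{\CX}e^{i\xi\cdot x}$ solves $(-\Delta-z)v+J^*\sum_{y\in\CX}W_yJv=e^{i\xi\cdot x}$. By (\ref{GNZ}), (\ref{R1}) and stationarity, the mean of the sum is $\alpha\int e^{i\xi\cdot y}(Me^{i\xi\cdot})(x-y)\,dy$. Hence we have the exact relation
\begin{equation}\label{Dyson}
(p^2-z)\mu(p)+\alpha\langle e_\xi,Me^{i\xi\cdot}\rangle=1 .
\end{equation}
A closure assumption amounts to replacing $M$ by $SJ\bar G$ with a deterministic operator $S$; Foldy's choice is $S=t$. The next lemma, proved in section \ref{high}, provides such a replacement together with an error bound.

\begin{lem}\label{closure}
With $S^\sharp=(1-\alpha|B_b|)\,t+\alpha\Sigma_R$, we have $\|M-S^\sharp J\bar G\|\lesssim n^{1/2}R^{-1/2}$.
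\end{lem}

The corresponding dispersion function produces the wavenumber of Theorem \ref{th1}.

\begin{lem}\label{disp}
The function $D=p^2-z+\alpha\sigma[S^\sharp]$ satisfies $|D|\ge c\,(n+|p^2-k^2|)$ with $c>0$, and
\[
\Big\|\Big(\frac1D-\frac Z{p^2-K^2}\Big)\hat g\Big\|_{L^2}=O(n^{1/2+\gamma}).
\]
\end{lem}

\emph{Proof.} Put $s=p^2-k^2$. Since $\im f(0)>0$, we have $|p^2-K^2|\ge c(n+|s|)$. For $p\ge2k$ both $ZD$ and $p^2-K^2$ equal $s(1+O(n))$, so this region contributes $O(n)$.

For $p\le2k$ we have $\sigma[t]=\tau+\tau's+O(s^2+\eta)$. Then (\ref{dens}) and Lemma \ref{pair} give
\begin{gather*}
D=(1+n\tau')s-i\eta+n\tau+n^2(\tau\tau'-\delta_2)+O(\epsilon),\\
\epsilon=ns^2+n^2R^4|s|+n^{2+\gamma}.
\end{gather*}
Multiplying by $Z$, we get $ZD=p^2-K^2+O(\epsilon)$. As $\epsilon=o(n+|s|)$, the lower bound follows. Finally, $\hat g$ is bounded, and the $L^2$ norm of $\epsilon/(n+|s|)^2$ over $p\le 2k$ is $O(n^{1/2+\gamma})$. \hfill$\Box$

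\section{The multiple scattering system and its solvability}\label{system}

We first bound the solution of (\ref{FL}) for the whole truncated cloud at a slightly larger absorption. Put
\[
\eta_0=n^{1-\gamma},\qquad z_0=k^2+i\eta_0,\qquad\Lambda=|-\Delta-z_0|^{-1/2}.
\]

\begin{lem}\label{solv}
Outside an event of probability $O(n^\infty)$, the following holds for all $x_1,x_2\in B_L$ and all admissible $Y\subset X\cup\{x_1,x_2\}$:
\begin{equation}\label{key}
\|T_Y(z_0)\|\le|\log n|,\qquad\|\Lambda^{-1}G_Y(z)\Lambda^{-1}\|\le n^{-3\gamma}.
\end{equation}
\end{lem}

We need a Poisson version of the operator Chernoff bound of \cite{AW}, proved in Appendix B. Let $\CP$ be a Poisson process with finite intensity measure $\nu$. Let $U_y\ge0$ be trace class operators with $\|U_y\|\le\beta$ and $\|\int U_y\,d\nu\|\le\beta$. Then, for $s\ge1$,
\begin{equation}\label{Cher}
\mathbb P\Big(\Big\|\sum_{y\in\CP}U_y\Big\|>s\beta\Big)\le\Const e^{-s}\beta^{-1}\int\tr U_y\,d\nu .
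\end{equation}
We always take $s=\mathsf l:=\log^2n$. In each application $\beta^{-1}\int\tr U_y\,d\nu$ is bounded by a power of $1/n$, so the exceptional probability is $O(n^\infty)$.

\medskip
\emph{Proof of Lemma \ref{solv}.} Let $\CP\supset X$ be a Poisson process of intensity $\alpha$ in $B_L$. For a finite set $P$, let $\mathsf r_P$ be the restriction map from $L^2(\RR^3)^4$ to $\bigoplus_{y\in P}L^2(B_a(y))^4$. Note that $\mathsf r_P^*\mathsf r_P=\sum_{y\in P}\chi_y$ and $\int\chi_y\,dy=|B_a|$.

\medskip\noindent{\bf\emph{Distant interactions.}} Put $\rho=n^{-\gamma/2}$. Let $\CK$ be convolution with the kernel of $\CG^\circ(z_0)$ restricted to $|x|>\rho$. This kernel is $O(|x|^{-1}e^{-c\eta_0|x|})$ for $|x|>1$. Its part in $|x|\le1$ is a bounded singular integral, and its part in $1<|x|\le\rho$ has $L^1$ norm $O(\rho^2)$. Hence
\[
\|\CK\|=O(\eta_0^{-1}),\qquad\|\chi_y\CK\|_{HS}^2=O(\eta_0^{-1}),\qquad
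\|\chi_y\CK\chi_x\|^2_{HS}\le\Const\frac{e^{-c\eta_0|x-y|}}{(\rho+|x-y|)^{2}} .
\]
Apply (\ref{Cher}) to $U_y=\CK^*\chi_y\CK$. Apply it also to the last majorant, as a scalar function of $y$, for each $x\in\mathbb Z^3\cap B_{2L}$. Since $\rho^{-2}$ and $\alpha/\eta_0$ are $O(n^\gamma)$, we obtain
\begin{equation}\label{rows}
\|\mathsf r_{\CP}\CK\|^2=O(\mathsf l/\eta_0),\qquad\sup_{x\in B_L}\sum_{y\in\CP}\|\chi_y\CK\chi_x\|_{HS}^2=O(\mathsf l\,n^\gamma).
\end{equation}

Next we decouple, as in \cite{BT}. Split $\CP$ by fair coin tosses into two independent Poisson processes $\CP_1$ and $\CP_2$. Condition on $\CP_1$, which also satisfies (\ref{rows}). Apply (\ref{Cher}) to $\CP_2$ and $U_x=\mathsf r_{\CP_1}\CK\chi_x\CK^*\mathsf r_{\CP_1}^*$, with $\beta=\Const\mathsf l\,n^\gamma$. This gives
\[
\|\mathsf r_{\CP_1}\CK\mathsf r^*_{\CP_2}\|\le\vartheta:=\Const\mathsf l\,n^{\gamma/2}.
\]
For $\CP$ outside an event of probability $O(n^\infty)$, this fails for at most one eighth of the splittings.

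The block matrix $\Gamma=\mathsf r_{\CP}\CK\mathsf r_{\CP}^*$ has zero diagonal. It is therefore four times the average of its submatrices $\mathsf r_{\CP_1}\CK\mathsf r^*_{\CP_2}$ over all splittings. Thus $\|\Gamma\|\le4\vartheta+\|\Gamma\|/2$, and $\|\Gamma\|\le8\vartheta$. By (\ref{rows}), the rows and columns belonging to $x_1$, $x_2$ add $O(\vartheta)$. Passing to a submatrix, we conclude that $\|\mathsf r_Y\CK\mathsf r_Y^*\|=O(\vartheta)$.

\medskip\noindent{\bf\emph{Close interactions.}} Divide $Y$ into clusters by joining points at distance at most $2\rho$. If a cluster has more than $m$ points, then $m-2$ points of $\CP$ lie within $2m\rho$ of one of them. This has probability $O(nL^3(n\rho^3)^{m-3})$, which is below any prescribed power of $n$ for a suitable fixed $m$.

Otherwise, Lemma \ref{finite} bounds the cluster-diagonal part of $\mathcal A_Y$ from below by $c_m$. The remaining part is $\operatorname{diag}(t_y)$ times the part of $\mathsf r_Y\CK\mathsf r_Y^*$ off the cluster diagonal, so its norm is $O(\vartheta)=o(1)$. This proves the first estimate in (\ref{key}).

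\medskip\noindent{\bf\emph{The resolvent.}} Let $\Lambda_1$ be the part of $\Lambda$ with $p\le2k$. Then $\|\chi_yJ\Lambda_1\|_{HS}^2=O(|\log n|)$ and $\alpha\|J\Lambda_1\|^2=O(1)$, while $J(\Lambda-\Lambda_1)$ is bounded. By (\ref{Cher}), $\|\chi_YJ\Lambda\|^2=O(\mathsf l^2)$. The operator $\Lambda^{-1}G^\circ(z_0)\Lambda^{-1}$ is unitary, so (\ref{R1}) gives
\[
N_0:=\|\Lambda^{-1}G_Y(z_0)\Lambda^{-1}\|=O(\mathsf l^3).
\]
Now use the identity
\[
G_Y(z)=G_Y(z_0)+(z-z_0)G_Y(z_0)^2+(z-z_0)^2G_Y(z_0)G_Y(z)G_Y(z_0).
\]
Since $\|\Lambda\|^2=1/\eta_0$ and $\|G_Y(z)\|\le1/\eta$, the second norm in (\ref{key}) is at most $N_0+N_0^2+N_0^2\eta_0/\eta\le n^{-3\gamma}$. \hfill$\Box$

\subsection*{Bounds for the fields}

Put $[v]_y=\|Jv\|_{L^2(B_a(y))}$. Then
\begin{equation}\label{ST}
\|v\|_{L^4}^4+\sup_y\,[v]_y^4+\int[v]_y^4\,dy\lesssim\|\Lambda^{-1}v\|^4,\qquad\int[v]_y^2\,dy\lesssim n^{-1}\|\Lambda^{-1}v\|^2 .
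\end{equation}
The second bound follows from Plancherel's theorem. For the first, the part of $v$ with $|p-k|\ge k/2$ is controlled in $H^1$. To the other part and its gradient we apply, on each sphere $|\xi|=p$, the Stein--Tomas inequality $\|\widehat{h\,dS}\|_{L^4(\RR^3)}\le\Const\|h\|_{L^2(S^2)}$ \cite{Stein}. We then use the Cauchy inequality in $p$ and $\int_0^\infty|p^2-z_0|^{-1}dp=O(|\log n|)$.

Let $h$ be a unit vector supported in a ball of radius $a+1$. By duality, (\ref{ST}) gives $\|\Lambda J^*h\|\lesssim1$. Hence, for the sets $Y$ of Lemma \ref{solv},
\begin{align}
v=G_YJ^*h:&\quad\|v\|_{L^4}^4+\sup_y\,[v]_y^4+\int[v]_y^4\,dy\lesssim1,\quad\int[v]_y^2\,dy\lesssim n^{-1};\label{loc}\\
v=G_Y\phi,\ \|\phi\|_{L^2}=1:&\quad\sup_y\,[v]_y^4+\int[v]_y^4\,dy\lesssim n^{-2},\quad\int[v]_y^2\,dy\lesssim n^{-2}.\label{glob}
\end{align}
In particular $\|\mathbf 1_{B_{2R}}JG_Y\|\lesssim R^Cn^{-1/2}$. Also $\|T_{Y'|X'}\|\lesssim1$ whenever $X'\subset X$ and $Y'\subset B_L$ has at most two points.

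On the exceptional event of Lemma \ref{solv}, the second norm in (\ref{key}) is still $O(1/\eta)$. All these bounds then hold with an additional fixed power of $1/n$. That event thus contributes $O(n^\infty)$ to every expectation below, and we disregard it.

\section{Remainder estimates}\label{rem}

\noindent{\bf\emph{Auxiliary functions.}} Take a radial bump function $\varphi_0\in C_0^\infty(B_{1/2})$, normalised so that convolution with it preserves solutions of $(\Delta+z)v=0$. This is possible by the mean value property. Put $\varphi=\varphi_0*\varphi_0$, and let $\Phi$ be convolution with $\varphi$. The \emph{test functions centred at} $x$ are $\varphi(\cdot-x)$ and its three first derivatives in $x$. For $X'=X$ or $X^c$ define the reaction operator
\[
\CR_{X'}=\Phi(\CG_{X'}-\CG^\circ)\Phi .
\]
The entries of its kernel at $(x,x')$ are the numbers $\int\psi\,(G_{X'}-G^\circ)\psi'$, with test functions $\psi$, $\psi'$ centred at $x$, $x'$. By (\ref{R1}) and the mean value property,
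\begin{equation}\label{mv}
\CG_{X'}-\CG^\circ=\CR_{X'}\ \text{ on }B_r\times B_r,\qquad\text{if }X'\cap B_{r+a+1}=\emptyset .
\end{equation}

\begin{lem}\label{var}
For $\|\phi\|_{L^2}=1$, for $X'=X$ or $X^c$, and for all test functions $\psi,\psi'$,
\begin{gather}
\E\big[(G_{X'}-\E G_{X'})\phi\big]_0^2\lesssim1,\label{v1}\\
\Var\int\psi\,G_X\psi'\lesssim n.\label{v2}
\end{gather}
If $\psi$ and $\psi'$ are centred in $B_a$, then
\begin{equation}\label{v3}
\Var\int\psi\,G_{X^c}\psi'\lesssim n/R .
\end{equation}
\end{lem}

In each case we use (\ref{Poin}). By (\ref{R1}), the increment $D_wG_{X'}$ is either zero or $-G_{X'}J^*T_{w|X'}JG_{X'}$. It is zero if $X'=X^c$ and $w\in B_R$. We also use that $G_{X'}$ is symmetric for the bilinear pairing.

\medskip\noindent{\bf\emph{Proof of $(\ref{v2})$.}} The increment of $\int\psi\,G_{X'}\psi'$ is $\CO([G_{X'}\psi]_w[G_{X'}\psi']_w)$, and (\ref{loc}) applies.

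\medskip\noindent{\bf\emph{Proof of $(\ref{v1})$.}} Put $d(w)=\|\chi_0\CG_{X'}\chi_w\|$. Then $d\lesssim1$ and $[D_wG_{X'}\phi]_0\lesssim d(w)[G_{X'}\phi]_w$.

Suppose that $X'\cap B_{2a+1}=\emptyset$ and $|w|\ge2a+1$. The mean value property gives $\chi_0\CG_{X'}\chi_w=\chi_0\Phi\CG_{X'}\chi_w$, and hence
\[
d(w)^2\le\int_{B_a}\sum_{\psi\text{ centred at }x}[G_{X'}\psi]_w^2\,dx .
\]
So $\int d^4\,dw\lesssim1$ by (\ref{loc}), and $\int[D_wG_{X'}\phi]_0^2\,dw\lesssim n^{-1}$ by (\ref{glob}).

The event $X'\cap B_{2a+1}\ne\emptyset$ has probability $O(n)$. On it the same integral is $\CO(n^{-2})$, by the last bound in (\ref{glob}). Its expectation is therefore $\CO(n^{-1})$, and (\ref{v1}) follows.

\medskip\noindent{\bf\emph{Proof of $(\ref{v3})$.}} We have $\mathbb P(X^c\ne X)=O(nR^3)$. In view of the proof of (\ref{v2}), it is enough to show that $v=G_X\psi$ satisfies
\begin{equation}\label{tail}
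\E\int_{|y|\ge R}[v]_y^4\,dy\lesssim R^{-1}+n^{1/6}.
\end{equation}
Let $\chi_y^+$ be the indicator of $B_{a+1}(y)$, and put
\[
I(y)=\|\chi_y^+v\|^2,\qquad V(y)=\int\|\chi^+_yD_wv\|^2\,dw,\qquad\varrho(w)=[v]_w^2 .
\]
Caccioppoli's inequality gives $[v]_y^2\le\Const I(y)$ for $|y|\ge R$. By (\ref{loc}), $\|I\|_{L^2}+\|\varrho\|_{L^2}\lesssim1$ and $\|\varrho\|_{L^1}\lesssim n^{-1}$.

We claim that
\begin{equation}\label{gain}
\|V\|_{L^2}\lesssim n^{-5/6}.
\end{equation}
Caccioppoli's inequality for the adjoint equation yields
\[
\|\chi_y^+D_wv\|^2\lesssim\big(\|\chi_y^+G_X\chi_w^+\|_{HS}^2+\mathbf 1_{\{|y-w|\le2a+2\}}\big)\varrho(w).
\]
Take $\phi\ge0$ with $\|\phi\|_{L^2}=1$, and put $\phi_1=\phi*\chi_0^+$, $\varrho_1=\varrho*\chi_0^+$. Let $\|\cdot\|_{S_4}$ be the Schatten norm of order four. By (\ref{key}) and H\"older's inequality for Schatten norms,
\[
\int\phi V\lesssim1+\|\phi_1^{1/2}G_X\varrho_1^{1/2}\|_{HS}^2\lesssim1+\|\phi_1^{1/2}\Lambda\|_{S_4}^2\,\|\varrho_1^{1/2}\Lambda\|_{S_4}^2 .
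\]
If $\mathsf k$ is the convolution kernel of $\Lambda^2$, then
\[
\|\phi_1^{1/2}\Lambda\|_{S_4}^4=\iint\phi_1(x)\,|\mathsf k(x-x')|^2\phi_1(x')\,dx\,dx',
\]
and likewise for $\varrho_1$. Plancherel's theorem gives $\|\mathsf k\|^2_{L^2}\lesssim n^{-1}$. So, by Young's inequality, the integral for $\phi_1$ is $\CO(n^{-1})$.

Any radial function $w$ satisfies
\begin{equation}\label{radial}
|w(x)|\le\frac{\Const}{|x|}\int_0^\infty|\hat w(p)|\,p\,dp .
\end{equation}
Applying this to $\mathsf k-e^{-|x|}/(4\pi|x|)$, we get $|\mathsf k(x)|\lesssim|x|^{-1}$. By the Hardy--Littlewood--Sobolev inequality, the integral for $\varrho_1$ is then
\[
\lesssim\|\varrho_1\|_{L^{3/2}}^2\le\|\varrho_1\|_{L^1}^{2/3}\|\varrho_1\|_{L^2}^{4/3}\lesssim n^{-2/3}.
\]
This proves (\ref{gain}).

We now estimate the variance and the mean of $I$. We have $|D_wI|\le2I^{1/2}\|\chi_y^+D_wv\|+\|\chi_y^+D_wv\|^2$, and (\ref{loc}) gives $\iint\|\chi_y^+D_wv\|^4\,dy\,dw\lesssim\int[v]_w^4\,dw\lesssim1$. Therefore (\ref{Poin}) and (\ref{gain}) yield
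\[
\int\Var I(y)\,dy\lesssim n\,\E\big(\|I\|_{L^2}\|V\|_{L^2}+1\big)\lesssim n^{1/6}.
\]
Again by (\ref{Poin}), $\E I(y)\le\|\chi_y^+\E v\|^2+2\alpha\,\E V(y)$. The last term is $\CO(n^{1/6})$ in $L^2$.

Finally, the function $v_0=\E G_X\varphi_0$ is radial, and $\|\Lambda^{-1}v_0\|\lesssim1$. By (\ref{radial}) and the Cauchy inequality, $|v_0(x)|\lesssim|x|^{-1}$. Write $\psi=\psi_0*\varphi_0$, where $\psi_0$ is bounded and supported in $B_{a+1}$. Since $\bar G$ commutes with convolutions, $\E v=\psi_0*v_0+O(n^\infty)$ in $L^2$. Hence $\int_{|y|\ge R}\|\chi_y^+\E v\|^4\,dy\lesssim R^{-1}$. As $\E I^2=(\E I)^2+\Var I$, we obtain (\ref{tail}). \hfill$\Box$

\subsection*{From operator estimates to the dispersion relation}

\begin{lem}\label{symbol}
Let $S=S_0+S_1$, where both terms commute with rotations. Suppose that $S_0$ acts in $L^2(B_a)^4$, with $\|S_0\|\lesssim1$ and $\im S_0\le0$. Suppose that $S_1$ maps $L^2(B_{2R})^4$ to $L^2(B_a)^4$, with $\|S_1\|\lesssim nR^C$. If $\|M-SJ\bar G\|\le\delta$, then
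\begin{equation}\label{s1}
(p^2-z+\alpha\sigma[S])\,\mu=1-\alpha\mathcal E,\qquad\|\mathcal E\|_{L^2(\mathcal Q)}\le\Const(1+|\xi_{\mathcal Q}|)\,\delta
\end{equation}
for every unit cube $\mathcal Q$ with centre $\xi_{\mathcal Q}$. Moreover, uniformly on $B_{2R}\times B_{2R}$, the kernels satisfy
\begin{equation}\label{s2}
\E\CR_X=-\alpha\,\Phi J\frac{\sigma[S_0](p)}{(p^2-z)^2}J^*\Phi+\CO(n^{1/2}\delta+n^2R^C),
\end{equation}
and the first term on the right is $\CO(nR^C)$.
\end{lem}

\emph{Proof.} Put $M'=M-SJ\bar G$. By (\ref{Dyson}), the identity in (\ref{s1}) holds with $\mathcal E(\xi)=\langle e_\xi,M'e^{i\xi\cdot}\rangle$. For fixed $h$, the function $\xi\mapsto\langle h,M'e^{i\xi\cdot}\rangle$ is the conjugate of the Fourier transform of $M'^*h$. Its $L^2$ norm is thus $O(\delta\|h\|)$. Expand $e_\xi|_{B_a}$ in powers of $\xi-\xi_{\mathcal Q}$. The norms of the coefficients have sum $O(1+|\xi_{\mathcal Q}|)$, and (\ref{s1}) follows.

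Write $\sigma=\sigma[S]$ and $D_s=p^2-z+s\alpha\sigma$ for $0\le s\le1$. The function $\sigma$ and its first three derivatives are $\CO(1+p^2)$. For $|p-k|\le k/2$ we have $\im D_s\le-\eta/2$ and $|\partial_pD_s|\ge k/2$. Consequently $|D_s|^{-1}\lesssim(n+|p^2-k^2|)^{-1}$ for all $p$.

Each entry of the kernel of $\E\CR_X$ has the form $\int w(p)\{\mu-(p^2-z)^{-1}\}\,d\xi$. Here $w$ is a multiple of the spherical mean of $\hat\psi(-\xi)\hat\psi'(\xi)$. It decreases rapidly, uniformly in the centres, and its first two derivatives are $O(R^2)$.

Substitute $\mu=(1-\alpha\mathcal E)/D_1$. By the Cauchy inequality, the term with $\mathcal E$ contributes $\CO(n^{1/2}\delta)$. For $j=1,2$ we have
\[
\frac{d^j}{ds^j}\int\frac{w\,d\xi}{D_s}=j!\,(-\alpha)^j\int\frac{w\,\sigma^j}{D_s^{j+1}}\,d\xi=\CO(n^jR^C),
\]
as is seen by integrating by parts $j$ times in $p$ near $p=k$. In the same way, the contribution of $S_1$ to the first derivative at $s=0$ is $\CO(n^2R^C)$. Taylor's formula in $s$ gives (\ref{s2}). \hfill$\Box$

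\subsection*{Estimate of the reaction operator}

\begin{lem}\label{first}
For the operator $\CR_X$ restricted to $B_{2R}\times B_{2R}$,
\[
\|\E\CR_X\|\lesssim nR^C,\qquad\E\|\CR_X\|^2\lesssim nR^C .
\]
\end{lem}

\emph{Proof.} Take $S_0=\E\Theta$ and $S_1=0$. Let $\tilde X$ be an independent copy of $X$, and $\tilde\Theta$ the corresponding operator. With probability $1-O(n)$, neither set meets $B_{b+1}$. In that case (\ref{R2}) and (\ref{mv}) give $\Theta-\tilde\Theta=-\Theta(\CR_X-\CR_{\tilde X})\tilde\Theta$. So (\ref{v2}) yields $\E\|\Theta-\E\Theta\|^2\lesssim n$. Together with (\ref{v1}), this shows that
\[
M-S_0J\bar G=\E\big[(\Theta-\E\Theta)J(G_X-\E G_X)\big]=\CO(n^{1/2}).
\]
The first estimate now follows from (\ref{s2}), and the second from the first and (\ref{v2}). \hfill$\Box$

\section{Higher-order asymptotics}\label{high}

\subsection{The cavity expansion}

Let $\Omega$ be the event $X\cap B_{3R}=\emptyset$, whose complement has probability $O(nR^3)$. If an operator-valued function $F$ is $\CO(\beta)$ at $X$ and at $X^c$, then
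\begin{equation}\label{cav}
\E F(X)=\E F(X^c)+\alpha\int_{B_R}\E\big[F(X\cup y)-F(X);\,\Omega\big]\,dy+\CO(n^2R^6\beta).
\end{equation}
Indeed, two centres lie in $B_{3R}$ with probability $O(n^2R^6)$. Outside that event,
\[
F(X)-F(X^c)=\sum_{y\in X\cap B_R}\mathbf 1_{\{(X\setminus y)\cap B_{3R}=\emptyset\}}\big(F(X)-F(X\setminus y)\big).
\]
On that event the sum vanishes. Now apply (\ref{GNZ}).

On $\Omega$, for $y\in B_R$, formula (\ref{R1}) gives the following increments $F(X\cup y)-F(X)$:
\begin{align*}
F=\Theta JG_X:&\qquad\big(\mathbf 1_{\{|y|\ge b\}}\chi_0T_{\{0,y\}|X}-T_{0|X}\big)JG_X,\\
F=\chi_0JG_X:&\qquad-\chi_0\CG_XT_{y|X}JG_X,\\
F=\chi_0\CR_X\chi_0:&\qquad-\chi_0\Phi\CG_XT_{y|X}\CG_X\Phi\chi_0 .
\end{align*}
Each factor $T_{Y|X}$ or $\CG_X$ here acts within $B_{2R}$. By (\ref{R2}), (\ref{mv}) and Lemma \ref{first}, it differs from $T_Y$ or $\CG^\circ$ by $\CO(n^{1/2}R^C)$ in $L^2(\Omega)$. The factor $JG_X$ is $\CO(n^{-1/2}R^C)$ there.

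Put $\CR^c=\chi_0\CR_{X^c}\chi_0$ and $\Pi_y=\chi_0\Phi\CG^\circ t_y\CG^\circ\Phi\chi_0$. Then (\ref{cav}) gives
\begin{align}
M&=\E[T_{0|X^c}JG_{X^c}]+\alpha\int_{B_R}(\Xi_y-t)\,dy\;J\bar G+\CO(nR^C),\label{c1}\\
\chi_0J\,\E G_{X^c}&=\chi_0\Big(I+\alpha\int_{B_R}\CG^\circ t_y\,dy\Big)J\bar G+\CO(nR^C),\label{c2}\\
\E\CR^c&=\chi_0\,\E\CR_X\,\chi_0+\alpha\int_{B_R}\Pi_y\,dy+\CO(n^{3/2}R^C).\label{c3}
\end{align}

\subsection{Proof of Lemma \ref{closure}}

By (\ref{c3}) and Lemma \ref{first}, $\|\E\CR^c\|\lesssim nR^C$. With (\ref{v3}) this gives $\E\|\CR^c\|^2\lesssim n/R$. Using (\ref{R2}) and (\ref{mv}), once and then twice, we obtain
\[
\E\|T_{0|X^c}-t\|^2\lesssim n/R,\qquad\E T_{0|X^c}=t-t\,(\E\CR^c)\,t+\CO(n/R).
\]
The first of these estimates and (\ref{v1}) show that the expectation in (\ref{c1}) factorises:
\[
\E[T_{0|X^c}JG_{X^c}]=(\E T_{0|X^c})\,J\,\E G_{X^c}+\CO(n^{1/2}R^{-1/2}).
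\]
Insert (\ref{c2}), and recall that $\|\chi_0J\bar G\|\lesssim n^{-1/2}$. We find that $M=SJ\bar G+\CO(n^{1/2}R^{-1/2})$, where
\[
S=t-t\,(\E\CR^c)\,t+\alpha\int_{B_R}(\Xi_y-t+t\CG^\circ t_y)\,dy .
\]

It remains to compute $\E\CR^c$. Since $S=t+\CO(nR^C)$, Lemma \ref{symbol} applies with $S_0=t$ and $\delta\lesssim n^{1/2}R^{-1/2}$. The operator $\int_{\RR^3}J^*t_yJ\,dy$ is the Fourier multiplier $\sigma[t]$. So (\ref{s2}) reads
\[
\chi_0\,\E\CR_X\,\chi_0=-\alpha\int_{\RR^3}\Pi_y\,dy+\CO(nR^{-1/2}).
\]
For $|y|\ge R$ the factors $\Phi$ in $\Pi_y$ can be dropped. Combining this with (\ref{c3}), we get
\[
\E\CR^c=-\alpha\int_{|y|\ge R}\chi_0\CG^\circ t_y\CG^\circ\chi_0\,dy+\CO(nR^{-1/2}).
\]
In view of (\ref{Xi}), the difference $S-S^\sharp$ is therefore an operator in $L^2(B_a)^4$ of norm $\CO(nR^{-1/2})$. Hence $(S-S^\sharp)J\bar G=\CO(n^{1/2}R^{-1/2})$, and the lemma follows. \hfill$\Box$

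\subsection{Completion of the proof of Theorem \ref{th1}}

By Lemmas \ref{closure} and \ref{symbol}, the Fourier transform of $\E u$ is $(1-\alpha\mathcal E)\hat g/D$, where $\mathcal E$ obeys (\ref{s1}) with $\delta\lesssim n^{1/2}R^{-1/2}$. Lemma \ref{disp} shows that $\alpha(1+p)/|D|$ is bounded. Since $g$ has compact support, $\sum_{\mathcal Q}\sup_{\mathcal Q}|\hat g|^2<\infty$, the sum being over a tiling by unit cubes. Therefore
\[
\|\alpha\mathcal E\hat g/D\|_{L^2}\le\Const n^{1/2+\varepsilon/2-C\gamma}\le\Const n^{1/2+\gamma},
\]
provided $\gamma_0$ is small enough. Together with Lemma \ref{disp}, this proves (\ref{main}).

For the last assertion, put $p^2=k^2+ns$, $K^2=k^2+n\zeta$ and $\tilde K^2=k^2+n\tilde\zeta$. The spherical mean of $|\hat g|^2$ is bounded below near $p=k$. Hence
\[
\Big\|\frac Z{s-\zeta}-\frac{\tilde Z}{s-\tilde\zeta}\Big\|_{L^2(-1,1)}=o(n).
\]
So the difference is $o(n)$ at some point of $[-1,-1/2]$ and at some point of $[1/2,1]$. Since $Z\to1$ and $\zeta\to4\pi f(0)\notin\RR$, we may pass to reciprocals. The affine functions $(s-\zeta)/Z$ and $(s-\tilde\zeta)/\tilde Z$ then differ by $o(n)$ at these two points. Thus $\tilde\zeta=\zeta+o(n)$. \hfill$\Box$

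\section{Comparison with the closure approximations}\label{comp}

Here we prove Theorem \ref{th2}.

\medskip\noindent{\bf\emph{The Lloyd--Berry coefficient as a series.}} We have $\int_{-1}^1P_m(s)\sqrt{2/(1-s)}\,ds=4/(2m+1)$. Also $P_\ell'=\sum(2m+1)P_m$, where $m=\ell-1,\ell-3,\dots$ Hence
\[
P_\ell(-1)-P_\ell(1)-\int_0^\pi\frac{1}{\sin(\theta/2)}\frac d{d\theta}P_\ell(\cos\theta)\,d\theta=(-1)^\ell-1+4\lceil\ell/2\rceil=2\ell ,
\]
and therefore
\begin{equation}\label{LBs}
\delta^{\rm LB}=\frac{8\pi^2}{k^2}\sum_{\ell\ge0}(2\ell+1)\,\ell\,F_\ell .
\end{equation}
The leading terms of $j_\ell$ and $h_\ell$ at zero show that $\lambda_\ell(x)\to\ell$ as $x\to0$. This is the passage from $\delta^{\rm QCA}$ to $\delta^{\rm LB}$ found in \cite{LM}.

\medskip\noindent{\bf\emph{Small spheres.}} Let $\mathsf P$ be the orthogonal projection onto gradient fields. As $a\to0$, we have $\chi_0\CG^\circ\chi_0=\operatorname{diag}(0,\chi_0\mathsf P\chi_0)+O(a)$. The operator $I+(A-1)\chi_0\mathsf P\chi_0$ is bounded below by $\min(1,A)$, and $\chi_0\mathsf P\chi_0$ multiplies constant vectors on $B_a$ by $1/3$. Thus $t$ stays bounded, and we recover Rayleigh's formula
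\[
a^{-3}f(\theta)\to f_0+f_1\cos\theta,\qquad f_0=\frac{k^2(\kappa-1)}3,\quad f_1=-k^2\,\frac{A-1}{A+2}.
\]
The convergence is locally uniform for complex $\theta$. So $a^{-6}F_\ell$ decreases faster than any exponential in $\ell$, uniformly in $a$. We may therefore pass to the limit term by term in (\ref{coeffs}) and (\ref{LBs}), and only $\ell\le2$ survive.

For fixed $b$ and $|y|\ge b$, we have $\|\chi_0\CG^\circ\chi_y\|=O(a^3/|y|)$ and $\|\chi_0e_{k\omega}\|^2=O(a^3)$. The expansions in the proof of Lemma \ref{pair} are uniform for small $a$, and they give $\delta^{\rm rec}=O(a^9)$. Letting $a\to0$ and then $b\to0$, we obtain
\[
a^{-6}\delta_2,\ a^{-6}\delta^{\rm LB}\to\frac{8\pi^2}{k^2}\Big(2f_0f_1+\frac43f_1^2\Big),\qquad a^{-6}\delta^{\rm WT}\to\frac{16\pi^2}{k^2}f_0f_1 .
\]
This proves (i).

If $A=1$, the leading term of $\sigma[Q_y]$ as $a\to0$ is $\tau^3e^{2ik|y|}/(4\pi|y|)^2$. The same expansions then give
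\[
\delta^{\rm rec}=-\frac{\tau^3}{4\pi}\cdot\frac{ie^{2ikb}}{2k}+o(a^9)=\frac{8\pi^2i}{k}\,e^{2ikb}f(0)^3+o(a^9).
\]
This is (iii). For small $kb$ it is the correction proposed in \cite{YD}.

\medskip\noindent{\bf\emph{Weak contrast.}} As $A,\kappa\to1$, each of the three scattering operators in $Q_y$ is $O(|A-1|+|\kappa-1|)$. Every coefficient and remainder in the expansions of $Q_y$ is then of third order in the contrast, and (ii) follows. \hfill$\Box$

\appendix
\section*{Appendix: Auxiliary calculations}

\section{Proof of (\ref{hole}): the excluded ball}

Let $z=k^2$ and $\xi=p\omega$, and assume first that $b>2a$. Write $\sigma[t\CG^\circ t_y](\xi)=e^{i\xi\cdot y}\Psi(y)$. Then $\Psi$ is the outgoing solution of $(-\Delta-k^2)\Psi=\nu$. The distribution $\nu$ is supported in $\overline{B_{2a}}$ and is determined by
\[
\int e^{i\zeta\cdot y}\nu(y)\,dy=\langle e_\xi,te_\zeta\rangle\langle e_\zeta,te_\xi\rangle .
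\]
For $|\zeta|=k$, expand the right-hand side as $\sum(2\ell+1)c_\ell(p)P_\ell(\omega\cdot\zeta/k)$. Matching the far fields gives, for $|y|>2a$,
\[
\Psi(y)=\frac{ik}{4\pi}\sum_\ell(2\ell+1)(-i)^\ell c_\ell(p)\,h_\ell(k|y|)\,P_\ell(\omega\cdot\hat y).
\]
Green's formula for $\Psi$ and $e^{i\xi\cdot y}$ in $B_b$ now yields
\begin{gather*}
(p^2-k^2)\int_{B_b}e^{i\xi\cdot y}\Psi\,dy=\sigma[t](p)^2-\sum_\ell(2\ell+1)c_\ell(p)N_\ell(p),\\
N_\ell(p)=ikb^2\big\{p\,j_\ell'(pb)h_\ell(kb)-k\,j_\ell(pb)h_\ell'(kb)\big\}.
\end{gather*}
The $c_\ell$ are the Legendre coefficients of an entire function, so they decrease faster than any exponential. The $N_\ell$ grow at most exponentially. Both statements hold locally uniformly in complex $p$ and in $b>0$. The identity thus extends to $b=2a$, and it can be differentiated in $p^2$ at $p=k$.

The Wronskian relation and Bessel's equation give
\[
N_\ell(k)=1,\qquad\frac{dN_\ell}{d(p^2)}\Big|_{p=k}=\frac{\lambda_\ell(kb)}{2k^2}.
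\]
Also $c_\ell(k)=16\pi^2F_\ell$. The sum $\sum(2\ell+1)c_\ell(p)$ equals $\langle e_{p\omega},te_{k\omega}\rangle\langle e_{k\omega},te_{p\omega}\rangle$, whose derivative in $p^2$ at $p=k$ is $\tau\tau'$. The derivative of the right-hand side is therefore $2\tau\tau'-\tau\tau'-\delta^{\rm QCA}$. This is (\ref{hole}). \hfill$\Box$

\section{Proof of (\ref{Cher}): sums of positive operators}

By scaling and finite-rank compression, we may assume that $\beta=1$ and that the $U_y$ are matrices. Let $U^{(\theta)}$ be the sum over a Poisson process of intensity $\theta\nu$. Put
\[
m(\theta)=\E\tr\big(e^{U^{(\theta)}}-I\big),\qquad \mathsf Q=\int(e^{U_y}-I)\,d\nu .
\]
Then $0\le \mathsf Q\le2\int U_y\,d\nu\le2I$. The Golden--Thompson inequality gives
\[
m'(\theta)=\int\E\tr\big(e^{U^{(\theta)}+U_y}-e^{U^{(\theta)}}\big)\,d\nu\le\E\tr\big(e^{U^{(\theta)}}\mathsf Q\big)\le2m(\theta)+\tr \mathsf Q .
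\]
As $m(0)=0$, we get $m(1)\le e^2\tr \mathsf Q$. By Markov's inequality, the probability in (\ref{Cher}) is at most $m(1)/(e^s-1)$. \hfill$\Box$

\end{document}
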